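\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}_\rho}

\begin{document}

\title{The Second Gap for Self-Shrinkers via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the second gap theorem of Ding and Xin for
properly immersed self-shrinking hypersurfaces. The main step is to test
Simons' identity against a convex function of the second fundamental
form. The argument is self-contained and gives the pinching constant
$0.02$ in place of their $0.011$.
\end{abstract}

\maketitle

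\section{Introduction}

Gap theorems for self-shrinkers are modelled on those for minimal
submanifolds of the sphere. There, the first gap for the squared norm of
the second fundamental form is due to Simons \cite{Si}. The second gap
was first studied by Peng-Terng \cite{PT1}, \cite{PT2}, and Ding-Xin
\cite{DX1} established it in all dimensions without assuming that the
scalar curvature is constant.

For self-shrinkers $H=-X^N/2$, the first gap $0<|B|^2<\frac12$ was found
by Le-Sesum \cite{LS} and Cao-Li \cite{CaL}. The second gap is the main
result of Ding-Xin \cite[Theorem 4.4]{DX3}: if a complete properly
immersed self-shrinker $M^n$ in $\R^{n+1}$ satisfies
$\frac12\le|B|^2\le\frac12+\delta$ with $\delta=0.011$, then
$|B|^2\equiv\frac12$. Their proof computes the drift Laplacian of
$|\n B|^2$ and bounds its curvature term by means of the cube root of an
invariant of degree six. This produces the integral of $|\n B|^3$, which
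needs a second round of estimates and a balancing of several parameters.
Along the same lines, Xu-Xu \cite{XX} reached $\delta=1/42$ and
Lei-Xu-Xu \cite{LXX} reached $\delta=1/36$.

Recently Li-Zhao \cite{LZ} gave a short argument for \emph{embedded}
self-shrinkers with $|B|^2<\frac34$. It rests on the Poincar\'e inequality
of Ding-Xin \cite{DX2} and Brendle-Tsiamis \cite{BT}. That inequality has
no uniform analogue for immersions, as multiple covers of
$S^1(\sqrt2)\times\R^{n-1}$ show, so the argument does not give the
theorem of \cite{DX3}.

Here we prove that theorem for immersions in every dimension, with
$\delta=0.02$; see Theorem \ref{sec}. Our aim is simplicity, and we do not
reach the constants of \cite{XX} and \cite{LXX}. The curvature term is at
most $|\n B|^2$ times a \emph{convex} function of $B$. Such a function is a
subsolution of a linear equation, and one application of Green's formula
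then removes the factor $|\n B|^2$ (Lemma \ref{key}). The cube root
estimate, the integral of $|\n B|^3$ and the balancing of parameters all
disappear. The formula for the drift Laplacian of $|\n B|^2$ is also
replaced, by a single commutation of derivatives.

The other ingredients have known sources, although we prove all of them.
The two integral formulas of Lemma \ref{int} are a rearrangement of those
in \cite{DX3}, which follow Peng-Terng. Pointwise estimates by the spread
of the principal curvatures, like those of Lemma \ref{alg}, were used for
constant $|B|$ by Cheng-Wei \cite{CW} and Cheng-Li \cite{CL}. That convex
functions of curvature give subsolutions is familiar from geometric flows
(cf. \cite{Ha}). The use made of this fact in Lemma \ref{key} is, to our
knowledge, new.

The paper has two further sections. In \S 2 we set up notation, derive
Simons' identity and justify integration by parts. In \S 3 we prove three
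lemmas and deduce the gap theorem.

\section{Preliminaries}

Let $X:M^n\to\R^{n+1}$ be a properly immersed self-shrinker without
boundary. In \S 2 and in the lemmas of \S 3 we replace $X$ by $X/\sqrt2$.
This doubles $|B|^2$ and turns the self-shrinker equation into
\begin{equation}\label{SS}
H=-\langle X,\nu\rangle .
\end{equation}
Here $\nu$ is a local unit normal, $B(e_i,e_j)=h_{ij}\nu$ in a local
orthonormal frame $\{e_i\}$, and $H=\sum_i h_{ii}$. Everything that we
integrate is unchanged when $\nu$ is reversed, so $M$ need not be
two-sided. Repeated indices are summed, except in formulas involving the
principal curvatures, where sums are displayed. Put
$$S=|B|^2,\qquad b_{ij}=h_{ik}h_{kj},\qquad x_i=\langle X,e_i\rangle,
\qquad \rho=e^{-|X|^2/2}.$$
For a vector field $Z$, set
$\dv Z=\rho^{-1}\operatorname{div}(\rho Z)=\n_lZ_l-x_lZ_l$. The drift
Laplacian of Colding-Minicozzi \cite{CM} is $\cL=\dv\n$.

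Further indices on $h_{ij}$, $H$ and $S$ denote covariant derivatives. By
the Codazzi equations, $h_{ijk}$ is totally symmetric. The Gauss equations
are $R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$, and the Ricci identities are
\begin{align}
h_{ijkl}-h_{ijlk}&=h_{rj}R_{rikl}+h_{ir}R_{rjkl},\label{R2}\\
h_{ijskl}-h_{ijslk}&=h_{rjs}R_{rikl}+h_{irs}R_{rjkl}+h_{ijr}R_{rskl}.
\label{R3}
\end{align}
At a given point we choose the frame so that $h_{ij}=\la_i\delta_{ij}$.
Then \eqref{R2} says that $h_{ijkl}=h_{ijlk}$ unless $\{k,l\}=\{i,j\}$ with
$i\ne j$, and that for each pair $i,j$
\begin{equation}\label{t}
h_{iijj}-h_{jjii}=t_{ij}:=\la_i\la_j(\la_i-\la_j).
\end{equation}

From \eqref{SS} we get $\n_jx_i=\delta_{ij}-Hh_{ij}$ and $H_i=h_{ij}x_j$.
By Codazzi, the latter reads
\begin{equation}\label{free}
h_{ill}-x_lh_{il}=0 .
\end{equation}
Differentiating gives $h_{illj}-x_lh_{ijl}=h_{ij}-Hb_{ij}$, while
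\eqref{R2} gives $h_{ijll}=h_{illj}+Hb_{ij}-Sh_{ij}$. Hence we have
Simons' identity
\begin{gather}
\cL h_{ij}=h_{ijll}-x_lh_{ijl}=(1-S)h_{ij},\label{Lh}\\
\tfrac12\cL S=|\n B|^2-S(S-1).\label{LS}
\end{gather}

Integrability always refers to the measure $\rho\,d\mu$, and we omit
$d\mu$. The following facts are standard; for (i) see \cite{DX2}.

\begin{lem}\label{cut}
Let $Z$ be a smooth vector field on $M$.
\begin{enumerate}
\item[(i)] $\int_M\rho<\infty$.
\item[(ii)] If $|Z|$ and $\dv Z$ are integrable, then
$\int_M(\dv Z)\rho=0$.
\item[(iii)] If $\dv Z\ge u^2-g$ and $|Z|^2\le gu^2$, where $u$ is
continuous and $g\ge0$ is integrable, then $u^2$ is integrable.
\end{enumerate}
\end{lem}

\begin{proof}
For large $r$ let $\eta$ be a smooth nonincreasing function of $|X|$,
equal to $1$ for $|X|\le r$ and to $0$ for $|X|\ge2r$, with
$|\n\eta|\le2/r$. It has compact support because $X$ is proper. Since
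$\dv X^T=n-|X|^2$, we have
$\int_M\eta(|X|^2-n)\rho=\int_M\langle\n\eta,X^T\rangle\rho\le0$.
Therefore $\int_M\eta\rho\le(n+1)\int_{\{|X|^2\le n+1\}}\rho$, which
gives (i) as $r\to\infty$. Assertions (ii) and (iii) follow in the same
way from
\begin{gather*}
\int_M\eta(\dv Z)\rho=-\int_M\langle\n\eta,Z\rangle\rho,\\
\int_M\eta^2(u^2-g)\rho\le2\int_M\eta|\n\eta||Z|\rho
\le\frac12\int_M\eta^2u^2\rho+\frac8{r^2}\int_Mg\rho .\qedhere
\end{gather*}
\end{proof}

From now on $S$ is bounded. By \eqref{LS} and Lemma \ref{cut}(iii), with
$Z=\frac12\n S$, $u=|\n B|$ and $g$ a large constant, $|\n B|^2$ is
integrable. Applying Lemma \ref{cut}(ii) to $\n S$ and to $(S-1)\n S$, we
obtain
\begin{gather}
\int_M|\n B|^2\rho=\int_MS(S-1)\rho,\label{Q}\\
\int_M\left(|\n S|^2+2(S-1)|\n B|^2\right)\rho=2\int_MS(S-1)^2\rho .
\label{N}
\end{gather}

\section{Rigidity results via convexity}

We work with the invariants
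$$G=\sum_{i<j}t_{ij}^2=S\sum_i\la_i^4-\Big(\sum_i\la_i^3\Big)^2,\qquad
\Xi=\sum_{i,j,k}(\la_k^2-2\la_i\la_j)h_{ijk}^2 .$$

\begin{lem}\label{int}
If $S$ is bounded, then
\begin{align}
\int_MG\rho&=\int_M\Big(\Xi+\frac14|\n S|^2\Big)\rho,\label{I1}\\
\int_M(2-S)|\n B|^2\rho&\le\int_M\Big(\frac12G+\Xi+|\n S|^2\Big)\rho .
\label{I2}
\end{align}
\end{lem}

\begin{proof}
Consider the vector fields
$$V_l=(h_{lk}b_{ij}-b_{lk}h_{ij})h_{ijk},\qquad W_l=h_{ijk}h_{ijlk}.$$
By \eqref{free}, $\n_lb_{lk}-x_lb_{lk}=h_{lr}h_{lrk}=\frac12S_k$. Also
$\n_lb_{ij}=(\la_i+\la_j)h_{ijl}$. Using \eqref{free} again,
$$\dv V=\sum_{i,j,k}\big(\la_k(\la_i+\la_j)-\la_k^2\big)h_{ijk}^2
-\frac14|\n S|^2+\sum_{i,k}t_{ik}h_{iikk}.$$
The first sum is $-\Xi$. The last sum is $G$, by \eqref{t} and
$t_{ik}=-t_{ki}$. Since $|V|\le C|\n B|$, Lemma \ref{cut}(ii) gives
\eqref{I1}.

Next, differentiating \eqref{Lh} in the direction $e_k$ gives
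$$h_{ijllk}-x_lh_{ijlk}=(2-S)h_{ijk}-S_kh_{ij}-Hh_{kl}h_{ijl}.$$
We commute the last two derivatives by \eqref{R3} and use
$R_{rlkl}=Hh_{rk}-b_{rk}$. The terms containing $H$ cancel, leaving
$$h_{ijlkl}-x_lh_{ijlk}=(2-S)h_{ijk}-S_kh_{ij}-b_{rk}h_{ijr}
+h_{rjl}R_{rikl}+h_{irl}R_{rjkl}.$$
Contract with $h_{ijk}$. By the Gauss equations, each of the last two
terms contributes $\sum_{i,j,k}\la_i\la_jh_{ijk}^2-\frac14|\n S|^2$. Thus
\begin{equation}\label{W}
\dv W=h_{ijkl}h_{ijlk}+(2-S)|\n B|^2-\Xi-|\n S|^2 .
\end{equation}
For $i<j$, write $u=h_{iijj}$ and $v=h_{jjii}$, so that $u-v=t_{ij}$. The
six orderings of $(i,i,j,j)$ contribute $3u^2+3v^2$ to $|\n^2B|^2$, and
they contribute
$$u^2+v^2+4uv=3u^2+3v^2-2t_{ij}^2=\tfrac32(u+v)^2-\tfrac12t_{ij}^2$$
to $h_{ijkl}h_{ijlk}$. All other terms of these two sums agree and are
squares. Hence
\begin{equation}\label{sq}
h_{ijkl}h_{ijlk}=|\n^2B|^2-2G\ge-\tfrac12G .
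\end{equation}
As $|W|\le|\n B||\n^2B|$, Lemma \ref{cut}(iii) with $g=C(1+|\n B|^2)$
shows that $|\n^2B|^2$ is integrable. So Lemma \ref{cut}(ii) applies to
$W$, and \eqref{I2} follows from \eqref{W} and \eqref{sq}.
\end{proof}

Let $\la_{\max}$ and $\la_{\min}$ be the largest and smallest principal
curvatures. Our test function is
$$\Phi=\max\left\{S,\ (\la_{\max}-\la_{\min})^2\right\}.$$

\begin{lem}\label{alg}
We have $9\,\Xi\le4\Phi|\n B|^2$. If $S\ge1$, then also
$\Phi\le S+2\sqrt G$.
\end{lem}

\begin{proof}
After symmetrizing in $i,j,k$, the coefficient of $h_{ijk}^2$ in $9\,\Xi$
is
$$2\left[(\la_i-\la_j)^2+(\la_j-\la_k)^2+(\la_k-\la_i)^2\right]
-(\la_i+\la_j+\la_k)^2 .$$
The bracket is at most $2(\la_{\max}-\la_{\min})^2$, which proves the
first claim. For the second, we may assume that
$\Phi=(\la_i-\la_j)^2>S\ge1$ for some $i\ne j$. Then
$\Phi-S\le2|\la_i\la_j|\le2|t_{ij}|\le2\sqrt G$.
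\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
If $1\le S\le1+\ep$, then
$$\int_M\Phi|\n B|^2\rho\le(1+\ep)\int_M\Phi(S-1)\rho .$$
\end{lem}

\begin{proof}
For a symmetric matrix $A$ with eigenvalues $\la_i$ and an integer
$m\ge1$, set
$$F(A)=\Big(|A|^{2m}+\sum_{i,j}(\la_i-\la_j)^{2m}\Big)^{1/m}.$$
The numbers $\la_i-\la_j$ are the eigenvalues of the symmetric matrix
$A\otimes I-I\otimes A$, which is linear in $A$. So the sum over $i,j$ is
a polynomial in $A$, and its $2m$-th root is a seminorm, being the
Schatten $2m$-norm of that matrix. It follows that $F$ is the square of a
norm. In particular, $F$ is convex and homogeneous of degree two, and it
is smooth for $A\ne0$.

Now take $A=(h_{ij})$. Since $F$ is invariant under orthogonal
conjugation, it defines a smooth function on $M$. The chain rule,
\eqref{Lh} and Euler's relation give
$$\cL F=dF(\cL A)+\sum_kd^2F(\n_kA,\n_kA)\ge-2(S-1)F .$$
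Combining this with \eqref{LS} and $1+\ep-S\ge0$, we get
\begin{align*}
\dv\big((1+\ep-S)\n F+F\n S\big)&=(1+\ep-S)\cL F+F\cL S\\
&\ge2F\big(|\n B|^2-(1+\ep)(S-1)\big).
\end{align*}
The matrix $A$ stays in a compact set not containing $0$, so this vector
field and its divergence are bounded by $C(1+|\n B|^2)$. Lemma
\ref{cut}(ii) now gives the assertion with $F$ in place of $\Phi$.
Finally, $\Phi\le F\le(n^2+1)^{1/m}\Phi$, and we let $m\to\infty$.
\end{proof}

We state the gap theorem in the original normalization.

\begin{thm}\label{sec}
Let $M^n$ be a complete properly immersed self-shrinker in $\R^{n+1}$,
with mean curvature vector $-X^N/2$. If
$\frac12\le|B|^2\le\frac12+0.02$ on $M$, then $|B|^2\equiv\frac12$.
\end{thm}

\begin{proof}
After the rescaling of \S 2, we have $1\le S\le1+\ep$ with $\ep=0.04$. Put
$$Q=\int_M|\n B|^2\rho=\int_MS(S-1)\rho,\qquad\Gamma=\int_MG\rho .$$
By \eqref{N},
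\begin{equation}\label{err}
\int_M\left(|\n S|^2+2(S-1)|\n B|^2\right)\rho\le2\ep Q,
\end{equation}
and both terms of the integrand are nonnegative. Eliminating $\Xi$ between
\eqref{I1} and \eqref{I2}, we find
\begin{equation}\label{low}
Q\le\frac32\Gamma+\int_M\Big(\frac34|\n S|^2+(S-1)|\n B|^2\Big)\rho
\le\frac32\Gamma+\frac32\ep Q .
\end{equation}
On the other hand, \eqref{I1}, \eqref{err} and Lemmas \ref{alg} and
\ref{key} give
\begin{align*}
9\Gamma&\le4\int_M\Phi|\n B|^2\rho+\frac92\ep Q\\
&\le4(1+\ep)\int_M\big(S+2\sqrt G\big)(S-1)\rho+\frac92\ep Q .
\end{align*}
Since $2\sqrt G(S-1)\le\frac14G+4(S-1)^2$ and $(1+\ep)(S-1)\le\ep S$, it
follows that
\begin{equation}\label{up}
9\Gamma\le4(1+\ep)Q+(1+\ep)\Gamma+16\ep Q+\frac92\ep Q .
\end{equation}
With $\ep=0.04$, \eqref{low} and \eqref{up} read
$$\frac{47}{75}\,Q\le\Gamma\le\frac{249}{398}\,Q .$$
But $\frac{249}{398}<0.626<\frac{47}{75}$. Therefore $Q=0$, and so
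$S\equiv1$. In the original normalization this is $|B|^2\equiv\frac12$.
\end{proof}

\begin{rmk}
The proof also gives $\n B\equiv0$. By the first gap theorem \cite{CaL},
a connected $M$ as in Theorem \ref{sec} has image
$S^k(\sqrt{2k})\times\R^{n-k}$, up to a rotation, for some $1\le k\le n$.
\end{rmk}

\end{document}
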